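\documentclass[11pt,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{algorithmic}
\newcommand{\srs}{\mathrm{srs}}
\newcommand{\cp}{\mathrm{cp}}

\begin{document}

\title{Approximating shortest reporter strand walks in undirected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A {\em reporter strand walk} of a connected graph is a face of an
orientable embedding that contains every edge. It models a single DNA
strand that runs through all arms of a self-assembled molecule. We are
interested in making this walk as short as possible.

Every reporter strand walk is at most twice as long as the optimum.
Ellingham and Ellis-Monaghan proved that the optimum is NP-hard to
compute, and asked whether a better guarantee can be obtained in
polynomial time. We show that it cannot, unless $\mathrm{P}=\mathrm{NP}$.
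For every $\varepsilon>0$, approximation within $2-m^{\varepsilon-1}$ is
NP-hard on $2$-connected planar graphs with $m$ edges and maximum degree
three. For cubic graphs the threshold is exactly $\frac32$. We also show
that high connectivity removes the obstacle. There is a
$\frac32$-approximation for $4$-edge-connected graphs, and in
$5$-edge-connected graphs a shortest reporter strand walk has the length
of a Chinese postman walk and can be found in polynomial time.
\end{abstract}

\section{Introduction}

DNA self-assembly can produce molecules in the shape of a prescribed
graph, with branched junctions for vertices and double helices for edges.
To read the outcome of such an experiment, one would like a single strand,
the {\em reporter strand}, that runs along every edge and can be recovered
afterwards~\cite{JSW}. A similar route is needed for the scaffold strand
in DNA origami~\cite{Benson,Roth}. In both settings shorter strands are
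preferred.

The two strands of a helix run in opposite directions. The strands of the
whole molecule are therefore the faces of an {\em orientable} embedding of
the graph. Such an embedding is described by a cyclic order of the edges
at each vertex. A walk that arrives at a vertex along one edge leaves it
along the next edge in that order. The designer chooses the cyclic orders,
and succeeds if one face contains every edge. This face is a
{\em reporter strand walk}. We write $\srs(G)$ for the minimum length of
such a walk in a connected graph $G$.

Jonoska, Seeman and Wu~\cite{JSW} proved that a reporter strand walk
always exists. Ellingham and Ellis-Monaghan~\cite{EE} gave a simple
polynomial-time algorithm that finds one. They also proved that computing
$\srs(G)$ is NP-hard, even for $3$-connected cubic planar graphs. Since a
face uses each edge at most twice, their algorithm is within a factor~$2$
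of the optimum. The first open question of~\cite{EE} is whether a
polynomial-time algorithm can guarantee a smaller relative error. Another
asks for classes of graphs in which the optimum can be found in polynomial
time. To our knowledge, neither a better ratio nor any hardness of
approximation has been obtained since.

\subsection{Our results}

We settle the first question: the factor $2$ is optimal unless
$\mathrm{P}=\mathrm{NP}$. More precisely, for every $\varepsilon>0$ it is
NP-hard to approximate $\srs(G)$ within $2-m^{\varepsilon-1}$, where $m$
is the number of edges. This holds for simple $2$-connected planar graphs
of maximum degree three. In cubic graphs every reporter strand walk is
within $\frac32$ of the optimum, and we prove that this factor is optimal
as well (Theorem~\ref{th:inapprox}). Both bounds come from one decision
problem: it is NP-complete to tell whether a single given edge can be
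traversed only once (Theorem~\ref{th:solo}).

We complement this with two algorithms. Every $4$-edge-connected graph has
a reporter strand walk of length at most $\frac32m$
(Theorem~\ref{th:four}). If, in addition, the minimum degree is at least
five, then $\srs(G)$ equals the Chinese postman bound
(Theorem~\ref{th:five}). This covers all $5$-edge-connected graphs, and
provides a broad class for the second question. Both walks are found in
polynomial time.

\subsection{Related Work}

The shortest closed walk that covers all edges, with no further
restriction, is the Chinese postman walk. Edmonds and Johnson~\cite{EJ}
showed how to compute it in polynomial time. Postman walks underlie the
scaffold routing method of~\cite{Benson}, but in general they are not
faces of any embedding. Routing with costs on the turns is studied
in~\cite{EMMP}.

The hardness proof of~\cite{EE} reduces from the Hamiltonian cycle
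problem. It shows that it is hard to decide whether $\srs(G)$ equals the
postman bound, and it does not give a constant gap. It replaces edges by
copies of $K_4$ minus an edge. We use the same subgraph, and the same walk
through it, to amplify the gap in cubic graphs.

An embedding with only one face gives a reporter strand walk of length
$2m$. Such embeddings were characterised by Xuong~\cite{Xuong}, and they
can be found in polynomial time when they exist~\cite{FGM}. Our algorithms
use Xuong's technique of inserting two adjacent edges at a time.

Changing faces by moving one edge in the cyclic order at a vertex goes
back at least to Duke~\cite{Duke}, and it is the basis of the existence
proofs in~\cite{EE,JSW}. Short faces that contain every {\em vertex} are
studied in periodic graph exploration~\cite{CDG,DJSS}. The merging of
three faces at a vertex, which we need in Lemma~\ref{lm:merge}, appears
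in~\cite{CDG} as the rule {\em Merge3}.

\section{Preliminaries}

\subsection{Notation and basic definitions}

Graphs have no loops, but they may have parallel edges unless they are
called simple. The input graph $G=(V,E)$ is connected and has $m\ge1$
edges. Each edge consists of two {\em arcs}, which are reverses of each
other.

An {\em embedding} assigns to each vertex a cyclic order of its edges,
called its {\em rotation}. If an arc enters $v$ along an edge $e$, then
its {\em successor} is the arc that leaves $v$ along the edge following
$e$ in the rotation. The successor map is a permutation of the arcs, and
its cycles are the {\em faces}. A {\em corner} at $v$ is a place between
two consecutive edges of the rotation. We identify it with the arc that
enters $v$ along the first of them, and it belongs to the face of this
arc. An isolated vertex counts as a face with one corner. By Euler's
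formula~\cite{MT}, the number of faces of a connected graph has the parity
of $|E|-|V|$.

An embedding is {\em edge-outer} if some face $f$, the {\em outer face},
contains an arc of every edge. The other faces are {\em inner}. An edge is
{\em solo} if $f$ contains only one of its arcs, and {\em double}
otherwise. Thus a reporter strand walk is an outer face, and its length is
$m$ plus the number of double edges.

A {\em join} is a set $J\subseteq E$ whose removal leaves all degrees
even. The length $\cp(G)$ of a Chinese postman walk is $m$ plus the
minimum size of a join. A minimum join is a forest, and it can be found in
polynomial time~\cite{EJ}.

\begin{lemma}\label{lm:basic}
The inner faces of an edge-outer embedding are edge-disjoint closed
trails, and their edges are exactly the solo edges. If $G$ is cubic, they
are vertex-disjoint cycles. Consequently $\srs(G)\ge\cp(G)\ge m$, and
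$\srs(G)\ge\frac43m$ if $G$ is cubic.
\end{lemma}

\begin{proof}
Every edge has at most one arc outside the outer face, and it has one
exactly when it is solo. This gives the first statement, and shows that
the double edges form a join. In a cubic graph, edge-disjoint closed
trails pass through each vertex at most once in total. Hence there are at
most $|V|=\frac23m$ solo edges. \qed
\end{proof}

Since no face is longer than $2m$, any reporter strand walk is a
$2$-approximation, and a $\frac32$-approximation in a cubic graph.

\subsection{Merging faces}

We use two standard facts. First, exchanging the successors of two arcs
that lie on different cycles of a permutation merges these two cycles and
leaves the others unchanged. Second, suppose that a new edge is inserted
with its ends in two given corners. If the corners belong to different
faces, these faces merge. If they belong to the same face, it splits into
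two, and each of the two has a corner at each end of the new edge.

\begin{lemma}\label{lm:merge}
If the corners at a vertex of degree three belong to three different
faces, then reversing the rotation at this vertex merges these faces and
leaves the others unchanged.
\end{lemma}

\begin{proof}
The reversal permutes the successors of the three entering arcs
cyclically. This amounts to two exchanges, each between different
cycles. \qed
\end{proof}

The next lemma is the flipping argument of~\cite{EE}, with one face kept
fixed.

\begin{lemma}\label{lm:extend}
Let $G$ be cubic and let $C$ be a directed cycle. Suppose that in some
embedding $C$ is a face, and the reverses of all arcs of $C$ lie on one
face $f$. Then $C$ is an inner face of an edge-outer embedding of $G$.
\end{lemma}

\begin{proof}
Among such embeddings, take one in which $f$ meets the most edges. Suppose
that $f$ misses an edge. As $G$ is connected, some vertex $v$ of $f$ is
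incident with a missed edge $e$. The two corners at $v$ next to $e$ belong
neither to $f$ nor to $C$, because $f$ meets every edge of $C$. So $f$
passes through $v$ exactly once, and $C$ avoids $v$.

Reverse the rotation at $v$. Then $C$ is still a face. The arcs of $f$
remain consecutive, from the one leaving $v$ to the one entering $v$, and
the latter is now followed by an arc of $e$. This contradicts the choice
of the embedding. \qed
\end{proof}

\subsection{Pieces}

A {\em piece} is a connected induced subgraph $B$ that is joined to the
rest of the graph by exactly two edges $xp$ and $qy$, with $p,q$ in $B$.
These are its {\em end edges}. Fix an embedding. Two arcs enter $B$, and
we may follow the face of each until it first leaves $B$. The two
resulting {\em passages} leave by different arcs. We call $B$ {\em open}
if each passage enters by one end edge and leaves by the other. Otherwise
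each passage returns along the edge by which it came, and $B$ is
{\em closed}. This depends only on the rotations at the vertices of $B$.
A face that lies entirely in $B$ is {\em internal}.

For $p\ne q$, the {\em closure} $B^+$ is $B$ with a new edge $pq$. It
inherits an embedding, in which $pq$ takes the places of the two end
edges. If $B$ is open, the faces of $B^+$ are the internal faces of $B$
and exactly two more. Each of these two consists of the part of a passage
inside $B$ and one arc of $pq$.

\begin{lemma}\label{lm:piece}
Let $B$ be a piece with $p\ne q$. If an end edge of $B$ is solo in an
edge-outer embedding of $G$, then $pq$ is solo in an edge-outer embedding
of $B^+$.
\end{lemma}

\begin{proof}
The inner face through this end edge is a closed trail, so it uses both
end edges, once each. Hence $B$ is open, and one passage belongs to this
inner face. The other passage contains all arcs of the outer face that lie
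in $B$, so it meets every edge of $B$. Together with one arc of $pq$, it
forms the required outer face of $B^+$. \qed
\end{proof}

\section{Reporter strands in highly connected graphs}

In this section we first decide which edges are to be double, and then
construct an embedding that realises this choice. We give a sufficient
condition for the construction to succeed, and verify it for two choices
of the double edges.

\subsection{Realising a join}

Fix a join $J$ that is a forest, and let $H=(V,E\setminus J)$. A vertex is
{\em rich} if its degree in $H$ is at least four. Orient $H$ so that each
vertex has equal in-degree and out-degree. Colour the arcs of this
orientation {\em black}, and all other arcs of $G$ {\em white}. There are
$m+|J|$ white arcs, and every edge has at least one.

An embedding of a graph between $H$ and $G$ is {\em proper} if the
successor of every black arc is black. Every face is then black or white.
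We count isolated vertices as white faces, so every vertex has a white
corner. Inserting an edge of $J$ into white corners keeps an embedding
proper. Our aim is a proper embedding of $G$ with only one white face. The
following operation, which we call {\em Splice}, changes the black faces
freely in order to merge white ones.

\begin{lemma}\label{lm:splice}
Suppose that a rich vertex $v$ has corners on two different white faces of
a proper embedding. Then the rotation at $v$ can be changed so that the
embedding stays proper and the number of white faces drops by one.
\end{lemma}

\begin{proof}
Cut the rotation at $v$ at its black corners. This gives at least two
blocks of consecutive edges. Each block starts with an edge of $H$
oriented out of $v$, continues with zero or more edges of $J$, and ends
with an edge of $H$ oriented into $v$. Conversely, any cyclic
concatenation of blocks of this form is a proper rotation. The white
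corners are the corners inside the blocks, and each block has at least
one.

Take two white corners on different faces. If they lie in the same block,
take a corner in another block; its face differs from that of one of the
two. So there are two white corners in different blocks and on different
faces. Write these blocks as $X_1X_2$ and $Y_1Y_2$, cut at these corners,
and replace them by $X_1Y_2$ and $Y_1X_2$. On the white arcs this
exchanges two successors, and so it merges two faces. \qed
\end{proof}

Let $G/H$ be obtained by contracting each component of $H$ to a vertex and
discarding loops.

\begin{definition}
A set $T\subseteq J$ is a {\em connector} for $J$ if $T$ is a spanning
tree of $G/H$, and every component of $(V,J\setminus T)$ that has an edge
contains a rich vertex.
\end{definition}

\noindent{\bf Algorithm} \textsc{RealiseJoin}$(G,J,T)$
\begin{algorithmic}[1]
\STATE Embed $H$ so that incoming and outgoing edges alternate at each vertex;
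\STATE Apply {\em Splice} as long as possible;
\STATE Insert the edges of $T$ into white corners;
\STATE Partition $J\setminus T$ into pairs of adjacent edges and single
       edges with a rich end;
\STATE Insert each pair so that one white face remains;
\STATE Insert each single edge and apply {\em Splice} at its rich end;
\STATE {\bf return} the white face.
\end{algorithmic}

\begin{lemma}\label{lm:realise}
If $T$ is a connector for $J$, then \textsc{RealiseJoin} returns, in
polynomial time, a reporter strand walk of length $m+|J|$.
\end{lemma}

\subsection{Four-edge-connected graphs}

Here we choose $J$ so that $H$ is connected, as in Jaeger's construction
of spanning Eulerian subgraphs~\cite{Jaeger}.

\begin{theorem}\label{th:four}
In every $4$-edge-connected graph, a reporter strand walk of length at
most $\frac32m$ can be found in polynomial time.
\end{theorem}

\begin{proof}
The graph has two edge-disjoint spanning trees, which can be found in
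polynomial time~\cite{NW,Schrijver,Tutte}. Each spanning tree contains a
join: going from the leaves to the root, take the edge to the parent
whenever the parity at the current vertex requires it. Let $J$ be the
smaller of the two joins, so that $|J|\le m/2$. The graph $H$ contains the
other tree, so it is connected. A leaf of the forest $J$ has odd degree in
$G$, hence degree at least five, and so it is rich. Thus $T=\emptyset$ is
a connector, and Lemma~\ref{lm:realise} applies. \qed
\end{proof}

\subsection{Optimal walks}

If $J$ is a minimum join, then $H$ may be disconnected. The edges of $J$
must then serve two purposes. Some must connect the components of $H$,
while the rest must still lead to rich vertices.

\begin{lemma}\label{lm:connector}
Let $G$ be $4$-edge-connected with minimum degree at least five. Then
every join that is a forest has a connector, which can be found in
polynomial time.
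\end{lemma}

Apply Lemmas~\ref{lm:connector} and~\ref{lm:realise} to a minimum join.
With Lemma~\ref{lm:basic}, this gives the following.

\begin{theorem}\label{th:five}
If $G$ is $4$-edge-connected with minimum degree at least five, and in
particular if $G$ is $5$-edge-connected, then $\srs(G)=\cp(G)$. A shortest
reporter strand walk can be found in polynomial time.
\end{theorem}

Theorems~\ref{th:four} and~\ref{th:five} remain valid for edges with
non-negative lengths, with $m$ replaced by the total length. One takes the
lighter of the two joins in the first case, and an acyclic join of minimum
length in the second.

\section{Hardness of approximation}

We now show that in general the factor $2$ cannot be improved. The main
step is the following theorem.

\begin{theorem}\label{th:solo}
Given a simple $2$-connected cubic planar graph $G$ and an edge $e^*$, it
is NP-complete to decide whether $e^*$ is solo in some edge-outer
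embedding of $G$.
\end{theorem}

The idea is as follows. An inner face through $e^*$ has to pass through
many short cycles, called rings. Each ring that it passes creates an
unwanted face, which must be merged into the outer face. The only means of
doing so are connections called links, and one link can serve only one
ring. The clauses of a formula will compete for links with its false
literals.

\subsection{Links and rings}

The {\em prism} consists of two disjoint triangles joined by a perfect
matching, whose edges are the {\em rungs}. To add a {\em link} between two
vertices $x$ and $y$, take a new copy of the prism, delete a rung $pq$,
and add the edges $xp$ and $qy$. A link is a piece whose closure is the
prism.

\begin{lemma}\label{lm:link}
The end edges of a link are double in every edge-outer embedding. The
rotations at the six vertices of a link can be chosen to make it open, and
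they can be chosen to make it closed.
\end{lemma}

\begin{proof}
If an end edge is solo, then by Lemma~\ref{lm:piece} a rung is solo in an
edge-outer embedding of the prism. The prism has an odd number of faces,
so there are at least two inner faces, one of which contains a rung. By
Lemma~\ref{lm:basic} they are vertex-disjoint cycles. But two disjoint
cycles on six vertices are both triangles, and no triangle contains a
rung.

For the second statement, draw the prism in the plane and delete $pq$. The
remaining graph is $2$-connected, so its faces are cycles, and one of them
contains both $p$ and $q$. If both end edges are put into this face, the
link is open. If the end edge at $q$ is put into the other corner at $q$,
it lies in a different face, and the link is closed. \qed
\end{proof}

A {\em ring} is a cycle with two distinguished vertices, its
{\em terminals}. They divide it into two paths, its {\em sides}. The other
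vertices of the ring are {\em sockets}. We use three kinds of rings:
\begin{itemize}
\item a {\em literal ring} is a triangle, with one socket;
\item a {\em crossing ring} is a $4$-cycle with one socket on each side;
\item a {\em clause ring} has adjacent terminals and one socket for each
      literal of a clause.
\end{itemize}
A {\em variable unit} has two terminals of its own, joined by a positive
and a negative {\em branch}. The positive branch has one literal ring for
each positive occurrence of the variable. These rings are connected in
series between the terminals of the unit, by new edges, so that each ring
terminal receives one new edge. The negative branch is built in the same
way from the negative occurrences.

\subsection{The reduction}

We reduce from {\em planar monotone rectilinear 3-SAT}, which de Berg and
Khosravi~\cite{BK} proved NP-complete. An instance is a CNF formula $\Phi$
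with at most three literals per clause, together with a drawing. Each
clause has only positive or only negative literals. Variables are drawn as
horizontal segments on the $x$-axis. Positive clauses are horizontal
segments above the axis, and negative clauses below it. Each occurrence of
a variable is a vertical segment, its {\em leg}, from the variable to the
clause. The segments meet only at the ends of the legs.

We may assume that the heights of the clauses are integers in $[-h,h]$,
where $h$ is the number of clauses. We may also assume that every variable
occurs with both signs. Indeed, any other variable can be deleted together
with its clauses, and a formula that becomes empty is satisfiable.

Let $\Gamma$ be a simple closed curve that sweeps the horizontal lines at
heights $-h,\dots,h$ in turn, in alternating directions, and then returns
to its start around the outside of the drawing. It runs along every
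variable and every clause, and it crosses the legs at intermediate
heights. The graph $G_\Phi$ is built in three steps.
\begin{enumerate}
\item Replace each variable by a variable unit, each clause by a clause
ring, and each crossing of $\Gamma$ with the interior of a leg by a
crossing ring. These objects are the {\em units}.
\item Join consecutive units along $\Gamma$ by an edge between their
terminals, so that each of these terminals receives one such edge. The
result is the {\em frame}. Let $e^*$ be one of the edges added in this
step.
\item A leg with $t$ crossings passes through rings $R_0,\dots,R_{t+1}$,
where $R_0$ is its literal ring and $R_{t+1}$ is its clause ring. For
$0\le i\le t$, add a link between a socket of $R_i$ and a socket of
$R_{i+1}$. Each socket receives exactly one link.
\end{enumerate}

The graph $G_\Phi$ is simple, cubic and of polynomial size. To see that it
is planar, draw each unit in a thin box, with its terminals on the left
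and on the right, its sockets facing their legs, and positive branches on
top. Then draw the links along the legs. The frame is $2$-connected, and
adding links preserves this.

Consider a cycle $C$ of the frame that contains $e^*$. It passes through
every unit, and it takes one branch of each variable unit. We call a ring
{\em used} if $C$ passes through it. The used rings are the clause rings,
the crossing rings, and the literal rings on the branches taken by $C$.

\begin{lemma}\label{lm:sound}
If $e^*$ is solo in an edge-outer embedding of $G_\Phi$, then $\Phi$ is
satisfiable.
\end{lemma}

\begin{lemma}\label{lm:complete}
If $\Phi$ is satisfiable, then $e^*$ is solo in an edge-outer embedding of
$G_\Phi$.
\end{lemma}

These two lemmas prove Theorem~\ref{th:solo}, since an embedding serves as
a certificate for membership in NP.

\subsection{Amplifying the gap}

It remains to make the edge $e^*$ account for almost all of the length.
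We replace it by a chain of $N$ identical {\em beads}. Each bead has an
entry $p$ and an exit $q$. The chain has $N+1$ {\em connecting edges},
which join one end of $e^*$ to the first entry, each exit to the next
entry, and the last exit to the other end of $e^*$. We use the three beads
below. Here $b$ is the number of edges of the bead, and $y$ will be the
length that a good walk spends on one bead and one connecting edge.

\begin{center}
\begin{tabular}{l@{\quad}l@{\quad}c@{\quad}c@{\quad}c}
\hline
bead & description & $b$ & $y$ & $\rho=2(b+1)/y$\\
\hline
vertex  & a single vertex $p=q$            & $0$ & $1$ & $2$\\
diamond & edges $pc,\,pd,\,cd,\,cq,\,dq$   & $5$ & $8$ & $3/2$\\
triple  & three parallel edges $pq$        & $3$ & $4$ & $2$\\
\hline
\end{tabular}
\end{center}

\begin{lemma}\label{lm:beads}
Let $G$ be a $2$-connected graph with $m_0\ge3$ edges, and let $G_N$ be
obtained by replacing an edge $e^*$ with a chain of $N$ beads. If $e^*$ is
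solo in some edge-outer embedding of $G$, then $\srs(G_N)\le yN+2m_0$.
Otherwise $\srs(G_N)\ge\rho yN$.
\end{lemma}

\begin{theorem}\label{th:inapprox}
Fix $\varepsilon\in(0,1)$. On $2$-connected planar graphs with $m$ edges,
it is NP-hard to approximate $\srs$ within a factor
\begin{enumerate}
\item[\rm(a)] $2-m^{\varepsilon-1}$, for simple graphs of maximum degree
three;
\item[\rm(b)] $\frac32-m^{\varepsilon-1}$, for simple cubic graphs;
\item[\rm(c)] $2-m^{\varepsilon-1}$, for graphs in which every degree is
three or four, with parallel edges allowed.
\end{enumerate}
\end{theorem}

\begin{proof}
Take an instance $(G,e^*)$ of Theorem~\ref{th:solo} with $m_0$ edges, and
let $N=(5m_0)^{\lceil1/\varepsilon\rceil}$. Use vertices as beads for (a),
diamonds for (b), and triples for (c). The graph $G_N$ belongs to the
stated class and has polynomial size. It has $m=m_0+(b+1)N$ edges. Since
$y\ge b+1$ and $\rho\le2$, the two bounds of Lemma~\ref{lm:beads} have
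ratio
\[
\frac{\rho yN}{yN+2m_0}=\rho-\frac{2\rho m_0}{yN+2m_0}
\ge\rho-\frac{4m_0}{m}>\rho-m^{\varepsilon-1}.
\]
The last step uses $m^\varepsilon\ge N^\varepsilon\ge5m_0$. An
approximation within $\rho-m^{\varepsilon-1}$ would thus distinguish the
two cases. \qed
\end{proof}

By Lemma~\ref{lm:basic} and the algorithm of~\cite{EE}, the constants $2$
and $\frac32$ in this theorem are attained in polynomial time.

\section{Further discussion}

The approximability of $\srs$ is now determined for arbitrary graphs, for
cubic graphs and for $5$-edge-connected graphs. Two intermediate cases
remain open. For $3$-connected graphs the problem is NP-hard~\cite{EE},
but our links and beads rely on cuts of size two, and we do not know the
best ratio. For $4$-edge-connected graphs with vertices of degree four we
have the ratio $\frac32$, but we do not know whether the exact problem is
polynomial. It would also be interesting to know whether the ratio
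$\frac32$ can be achieved in all simple graphs of minimum degree three. By
Theorem~\ref{th:inapprox}(b), this would be best possible.

\section{Appendix}

\subsection{Proof of Lemma~\ref{lm:realise}}

The embedding of line~1 is proper. Line~2 terminates, since each
{\em Splice} reduces the number of white faces. Afterwards all white
corners at any one vertex belong to the same face. For rich vertices this
follows from Lemma~\ref{lm:splice}, and every other vertex has just one
white corner in $H$. Each edge has a white arc, so adjacent vertices lie
on the same white face. Hence each component of $H$ has exactly one white
face.

Each edge inserted in line~3 joins two different components and merges
their white faces. Since $T$ is a spanning tree of $G/H$, one white face
remains.

For line~4, root each nontrivial tree of $J\setminus T$ at a rich vertex,
and process its other vertices from the leaves upwards. At each vertex,
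pair the edges to its children that are not yet paired. If one is left
over, pair it with the edge to the parent. In the end, only edges at the
root can be unpaired. They are the single edges.

Consider a pair $vx,vz$ in line~5. Insert $vx$ into any white corners.
This splits the white face into two, and both have a corner at $v$. Choose
any white corner at $z$, and a corner at $v$ on the other white face.
Inserting $vz$ into these corners merges the two faces again.

In line~6, inserting a single edge splits the white face into two faces,
both with a corner at its rich end. Lemma~\ref{lm:splice} merges them.

We end with a proper embedding of $G$ in which all $m+|J|$ white arcs lie
on one face. This face meets every edge. The algorithm performs $O(m)$
insertions and splices, each in polynomial time. \hfill\qed

\subsection{Proof of Lemma~\ref{lm:connector}}

We use the matroid union theorem in the following
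form~\cite[Chapter~42]{Schrijver}. Two matroids on a set $J$, with rank
functions $r_1$ and $r_2$, have disjoint bases if and only if
\begin{equation}\label{eq:union}
|A|\ \ge\ \bigl(r_1(J)-r_1(J\setminus A)\bigr)
        +\bigl(r_2(J)-r_2(J\setminus A)\bigr)
\qquad\text{for all }A\subseteq J.
\end{equation}
Such bases can be found in polynomial time when independence can be tested
in polynomial time.

A vertex that is not rich has degree at most two in $H$, and hence degree
at least three in $J$. Every component of the forest $(V,J)$ has a vertex
of degree at most one, so it contains a rich vertex.

Let the first matroid be the cycle matroid of $G/H$. Let the second be the
cycle matroid of the graph obtained from $(V,J)$ by identifying all rich
vertices. Edges that become loops are regarded as loops of the respective
matroid. Both graphs are connected. For $A\subseteq J$, the first
difference in~(\ref{eq:union}) is therefore $c-1$, where $c$ is the number
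of components of $G-A$. The second difference is the number $k$ of
components of $(V,J\setminus A)$ that have no rich vertex.

If $c\ge2$, then at least four edges of $A$ leave each component of $G-A$,
so $4c\le2|A|$. Thus $c-1\le|A|/2$ in all cases.

To bound $k$, contract each component of $(V,J\setminus A)$ in the forest
$(V,J)$. The result is a forest with edge set $A$. A component with $t$
vertices, none of them rich, becomes a vertex of degree at least
$3t-2(t-1)\ge3$. Root each tree of the contracted forest arbitrarily. Each
of these $k$ vertices then has at least two edges to children, so
$k\le|A|/2$.

Hence (\ref{eq:union}) holds. Let $T$ be a basis of the first matroid that
is disjoint from a basis of the second. Then $T$ is a spanning tree of
$G/H$, and every vertex is connected to a rich vertex in
$(V,J\setminus T)$. \hfill\qed

\subsection{Proof of Lemma~\ref{lm:sound}}

We begin with a description of the faces of $G_\Phi$, which is also used
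in the next proof. An embedding of $G_\Phi$ consists of an embedding
$\Pi_0$ of the frame, a choice of one of the two corners of $\Pi_0$ at
each socket to receive the link, and the rotations inside the links. For a
link $\ell$, let $\alpha_\ell$ and $\beta_\ell$ be the two arcs of the
frame that represent its chosen corners. After $\alpha_\ell$, a face
enters the link. It returns to the frame with the $\Pi_0$-successor of
$\alpha_\ell$ if the link is closed, and with that of $\beta_\ell$ if it
is open. The same holds with the two arcs interchanged. This gives the
following rule.

\begin{quote}
$(*)$ Two arcs of the frame lie on the same face of $G_\Phi$ if and only
if they lie on the same cycle of the permutation obtained from the
successor map of $\Pi_0$ by exchanging the successors of $\alpha_\ell$ and
$\beta_\ell$ for every open link $\ell$.
\end{quote}

Now take an edge-outer embedding in which $e^*$ is solo. Let $f$ be the
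outer face, and let $C$ be the inner face through $e^*$. By
Lemmas~\ref{lm:basic} and~\ref{lm:link}, $C$ is a cycle of the frame. It
is therefore also a face of $\Pi_0$.

\medskip\noindent
{\bf Each used ring bounds a face of $\Pi_0$.}
Suppose that $C$ enters a ring $R$ along an edge $g$ at a terminal $a$,
follows the side $P$ to the other terminal $a'$, and leaves along an edge
$g'$. Let $Q$ be the other side. Since $C$ is a face, the rotation at $a$
is $(g,P,Q)$ and the rotation at $a'$ is $(P,g',Q)$. Here a side stands
for its edge at the given terminal. Sockets have degree two in the frame.
So following $P$ from $a'$ to $a$, and then $Q$ from $a$ to $a'$, traces a
face of $\Pi_0$. We denote it by $F_R$. It contains the reverse of an arc
of $C$.

\medskip\noindent
{\bf Each used ring has a link of its own.}
Let $F_0$ be the face of $\Pi_0$ that contains the reverse of the arc of
$C$ on $e^*$. It differs from all faces $F_R$, because $e^*$ lies in no
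ring. Form an auxiliary graph whose vertices are the faces of $\Pi_0$. For
each link $\ell$, it has an edge between the faces of $\alpha_\ell$ and
$\beta_\ell$.

The reverses of all arcs of $C$ lie on $f$. By $(*)$, the face $F_0$ and
all faces $F_R$ lie in one component of the auxiliary graph. Take a
spanning tree of this component, rooted at $F_0$. Assign to each used ring
$R$ the link that joins $F_R$ to its parent. This link is attached to a
socket of $R$, and different rings receive different links.

\medskip\noindent
{\bf The assignment.}
Set a variable to true if $C$ takes its negative branch, and to false
otherwise. A literal is then true exactly when its literal rings are
unused.

Consider a clause. The link assigned to its ring is the last link of some
leg. Let $R_0,\dots,R_{t+1}$ be the rings of this leg, and let $\ell_i$ be
the link between $R_i$ and $R_{i+1}$. Thus $R_{t+1}$ receives $\ell_t$.
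Each crossing ring $R_i$ is used, and its only links are $\ell_{i-1}$ and
$\ell_i$. By downward induction, $R_i$ receives $\ell_{i-1}$ for all
$1\le i\le t+1$. The only link of the literal ring $R_0$ is $\ell_0$,
which is assigned to $R_1$. Hence $R_0$ is unused, and the clause contains
a true literal. \hfill\qed

\subsection{Proof of Lemma~\ref{lm:complete}}

Fix a satisfying assignment. Let $C$ be a cycle of the frame through $e^*$
that takes the branch of the false literal in each variable unit. It may
take either side of each used ring.

\medskip\noindent
{\bf Embedding the frame.}
Draw $C$ as a circle in the plane. Outside the circle, draw the other side
of each used ring next to the side taken by $C$. Further outside, draw the
unused branch of each variable unit. The faces of this drawing are the
inside of $C$, one face for each ring, one face between the two branches
of each variable unit, and the unbounded face. Direct $C$ so that it is
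the first of these faces.

In each variable unit, choose a terminal of a literal ring on the unused
branch. One exists, because the variable occurs with both signs. Its three
corners belong to the face of that ring, to the face between the two
branches, and to the unbounded face. Reverse the rotations at these
vertices, one at a time. By Lemma~\ref{lm:merge}, each reversal merges the
first two of these faces into the face that contains the unbounded one.

Let $\Pi_0$ be the resulting embedding, and let $F_0$ be the merged face.
Then $C$ is still a face, and each used ring $R$ still bounds a face
$F_R$. Every other face is $F_0$ or is bounded by an unused ring. In
particular, the reverse of each arc of $C$ lies on $F_0$ or on some $F_R$.
Moreover, each socket of an unused ring has a corner on $F_0$.

\medskip\noindent
{\bf Adding the links.}
At each socket of a used ring $R$, put the link into the corner on $F_R$.
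At each socket of an unused ring, put it into a corner on $F_0$. The links
now form the edges of an auxiliary graph on $F_0$ and the faces $F_R$.

This graph is connected. Each clause has a true literal, whose literal
ring is unused, so the corresponding leg joins the clause ring to $F_0$.
Every other used ring lies on a leg, which joins it to a clause ring.

Take a spanning tree of the auxiliary graph. By Lemma~\ref{lm:link}, we
can make the links of this tree open and all other links closed. The
exchanges in $(*)$ then merge $F_0$ and all faces $F_R$ into one cycle. No
link was put into a corner of $C$. We have thus embedded $G_\Phi$ so that
$C$ is a face and the reverses of its arcs lie on one face. By
Lemma~\ref{lm:extend}, $C$ is an inner face of an edge-outer embedding, in
which $e^*$ is solo. \hfill\qed

\subsection{Proof of Lemma~\ref{lm:beads}}

{\bf Case 1: $e^*$ is solo in an edge-outer embedding of $G$.}
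Keep the rotations of $G$, with the first and last connecting edges in
place of $e^*$. Denote the connecting edges at the entry and at the exit
of a bead by $\mathit{in}$ and $\mathit{out}$. We choose rotations for
which each bead is open and both passages meet the connecting edges once
each.
\begin{itemize}
\item For a single vertex there is nothing to choose.
\item For a diamond, name edges by their other ends. Use the rotations
$(\mathit{in},c,d)$ at $p$, $(p,d,q)$ at $c$, $(c,q,p)$ at $d$, and
$(d,\mathit{out},c)$ at $q$. The passages are $p\,c\,d\,q$ and
$q\,c\,p\,d\,c\,q\,d\,p$, as in~\cite{EE}. The second has length seven and
meets all five edges.
\item For a triple with edges $e_1,e_2,e_3$, use
$(\mathit{in},e_1,e_2,e_3)$ at $p$ and $(\mathit{out},e_1,e_2,e_3)$ at
$q$. Each passage uses $e_1,e_2,e_3$ once each.
\end{itemize}
Each bead is symmetric in $p$ and $q$, so we may assume that the outer
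face runs through the chain from exits to entries. It then meets every
edge of the chain, and spends length $yN+1$ there. Outside the chain its
length is at most $2(m_0-1)$. Hence $\srs(G_N)\le yN+2m_0$.

\medskip\noindent
{\bf Case 2: $e^*$ is double in every edge-outer embedding of $G$.}
Take any edge-outer embedding of $G_N$. Any two connecting edges form a
cut, so an inner face that contains one of them contains all of them. The
subgraph $G-e^*$ is a piece of $G_N$ whose closure is $G$. By
Lemma~\ref{lm:piece}, its end edges are double. Hence all connecting edges
are double, and every inner face that meets the chain is an internal face
of one bead.

A bead has no two edge-disjoint cycles, so by Lemma~\ref{lm:basic} it has
at most one internal face. This face has at most four edges, and a bead
that is a single vertex has no such face. The closure of a diamond or a
triple satisfies $|E|-|V|=2$, so it has an even number of faces. If the
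bead is open, this number is two plus the number of internal faces. Hence
an open bead has no internal face.

At most one bead is closed. Otherwise, a face through a connecting edge
between two closed beads would be turned back by both. It would never
reach $G-e^*$, although it is the outer face.

So at most four of the $(b+1)N+1$ edges of the chain are solo. The other
$m_0-1$ edges are traversed at least once. The outer face therefore has
length at least
\[
2\bigl((b+1)N+1\bigr)-4+(m_0-1)\ \ge\ 2(b+1)N\ =\ \rho yN. \tag*{\qed}
\]

\end{document}
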